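\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\K}{\mathrm{K_{IC_1}}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Vol}{Vol}

\title{\sc a short proof of time zero regularity\\ for ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Topping proved that a Ricci flow with a lower $\K$ bound is smooth down to time zero wherever its distance function converges to that of a smooth metric. We give a short direct proof that uses neither the regularity theorem of Deruelle, Schulze and Simon nor any theory of the PIC1 condition. The proof needs only a lower Ricci bound, so it also answers a question that Lee and Topping left open in dimensions four and higher.
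\end{abstract}

\section{Introduction}

Let $g(t)$, $t\in(0,T)$, be a smooth Ricci flow, not necessarily complete, on an $n$-dimensional manifold $M$, and write $d_t$ for the Riemannian distance of $g(t)$. Suppose that on some open set $\Om\subset M$ we have
\begin{equation}\label{conv}
d_t\to d_0\quad\text{uniformly on }\Om\times\Om\text{ as }t\downarrow0,
\end{equation}
where $d_0$ is an \emph{$n$-Riemannian} distance metric. This means that $(\Om,d_0)$ is locally isometric to a smooth Riemannian $n$-manifold. The local isometries are not assumed to respect the smooth structure of $M$. The problem of time zero regularity is to decide when $g(t)$ must extend smoothly to $\Om\times[0,T)$.

Some curvature hypothesis is necessary. Topping and Yin \cite{TY} found a non-static flow that starts from the Euclidean plane in the metric sense, and Lee and Topping \cite{LT} showed that its curvature even decays like $C/t$. In the positive direction, the work of Richard \cite{Ri} covers closed surfaces with curvature bounded below. In general dimension there is the following result of Deruelle, Schulze and Simon.

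\begin{thm}[\cite{DSS}, in the form given in {\cite[Theorem 1.2]{LT}}]\label{DSS_thm}
If \eqref{conv} holds, and $\Ric\ge-C$ and $|\Rm|\le C/t$ on $M\times(0,T)$, then $g(t)$ extends to a smooth Ricci flow on $\Om\times[0,T)$.
\end{thm}

The main theorem of Lee and Topping dispenses with the upper bound at the cost of a stronger lower bound. The notation $\K\ge-\alpha_0$ means that every degenerate complex 2-plane has complex sectional curvature at least $-\alpha_0$.

\begin{thm}[{\cite[Theorem 1.5]{LT}}]\label{LT_thm}
If $n\ge3$, \eqref{conv} holds, and $\K\ge-\alpha_0$ on $M\times(0,T)$ for some $\alpha_0>0$, then $g(t)$ extends to a smooth Ricci flow on $\Om\times[0,T)$.
\end{thm}

Their proof is a reduction to Theorem \ref{DSS_thm}. The missing $C/t$ bound comes from a lemma of Simon and Topping \cite{ST} if $n=3$, and otherwise from its extension by Lai \cite{Lai}, which rests on work of Bamler, Cabezas-Rivas and Wilking \cite{BCW}. Whether a lower Ricci bound suffices for $n\ge4$ is left open in \cite{LT}. In this note we prove the following theorem without using any of these results.

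\begin{thm}\label{main}
Let $g(t)$, $t\in(0,T)$, be a smooth, possibly incomplete, Ricci flow on a manifold $M$ of dimension $n\ge2$, with $\Ric\ge-k$ on $M\times(0,T)$ for some $k>0$. If \eqref{conv} holds for an $n$-Riemannian metric $d_0$ on an open set $\Om\subset M$, then $g(t)$ extends to a smooth Ricci flow on $\Om\times[0,T)$.
\end{thm}

This contains Theorem \ref{DSS_thm}, and it also contains Theorem \ref{LT_thm}. Indeed, for orthonormal $e_1,e_2,e_3$, the complex plane spanned by $e_1$ and $e_2+ie_3$ is degenerate, and its curvature is the mean of the sectional curvatures of $e_1\wedge e_2$ and $e_1\wedge e_3$. Averaging shows that $\K\ge-\alpha_0$ implies $\Ric\ge-(n-1)\alpha_0$.

The proof has three steps. In Section \ref{decay_sect} we observe that \eqref{conv} gives more than noncollapsing: small balls have asymptotically \emph{Euclidean} volume. Blow-ups are therefore Euclidean by Bishop--Gromov, which is why PIC1 is not needed. In Section \ref{coord_sect} we solve the heat equation starting from a chart of $d_0$. The only estimate that we prove for the solution is a $C^0$ bound. After a blow-up, uniqueness for the heat equation on $\R^n$ shows that the solution is a coordinate system in which the metric is continuous down to $t=0$. In Section \ref{reg_sect} we pass from continuity to smoothness by comparing the metric with a Taylor polynomial in $t$.

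The strategy of fixing the gauge with the heat equation, so as to obtain a Ricci--DeTurck flow, is that of Deruelle, Schulze and Simon \cite{DSS}. The saving is in how it is carried out. Section \ref{coord_sect} replaces their distance coordinates and their a priori gradient, Hessian and bi-Lipschitz estimates. Section \ref{reg_sect} replaces their existence theory for the Ricci--DeTurck Dirichlet problem and their $L^2$ uniqueness lemma.

Several individual ideas also have precedents. The volume bound adapts the proof of Besicovitch's inequality \cite{Be}; compare \cite{Iv}, and see \cite[\S4]{FLS} for the same Lipschitz approximation in a Ricci flow setting. Deducing curvature bounds from almost Euclidean volume goes back to Anderson \cite{An}, and was done for closed flows with a Ricci lower bound by Chen and Yuan \cite{CY} and Hallgren \cite{Hal}. For flows already assumed to have $C/t$ decay, \cite{DSS2} obtains $o(1/t)$ decay, and also exponential closeness of suitably gauged flows with the same initial data. Hochard \cite{Ho} used blow-up arguments to estimate solutions of the heat equation along Ricci flow.

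We take for granted comparison geometry, elementary topology and measure theory, linear parabolic theory, and the local form of Hamilton's compactness theorem, which is recalled in Section \ref{decay_sect}.

\section{Curvature decay from a Ricci lower bound}\label{decay_sect}

In this section we show that $|\Rm|=o(1/t)$ locally on $\Om$. The hypotheses of Theorem \ref{main} are in force from now on. We write $B_t(p,r)$ for $g(t)$-balls, $\B_r$ for the ball of radius $r$ about $0\in\R^n$, and $\omega_n$ for the volume of $\B_1$. We begin with four elementary facts.

First, the Ricci bound gives
\begin{equation}\label{mono}
d_t\le e^{k(t-s)}d_s\qquad\text{for }0<s\le t,
\end{equation}
and on $\Om\times\Om$ this persists for $s=0$.

Second, $d_0$ is continuous on $\Om\times\Om$, being a uniform limit of continuous functions. Composing a local isometry of $(\Om,d_0)$ with a chart of its target therefore gives a continuous injection $x$ from an open subset of $M$ into $\R^n$. By invariance of domain, $x$ is a homeomorphism onto an open set. We call $x$ a \emph{$d_0$-chart}. Its image carries a smooth metric $h$ such that, for each $p$ in its domain,
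\begin{equation}\label{chart}
d_0(q,q')=(1+o(1))\,|x(q)-x(q')|_{h(x(p))}\qquad\text{as }q,q'\to p.
\end{equation}

Third, small balls cannot escape (cf.\ \cite[Remark 3.1]{LT}). If $W$ is a neighbourhood of $p\in\Om$, then there is $r>0$ such that
\begin{equation}\label{balls}
B_t(q,r)\subset\subset W\qquad\text{for all $q$ near $p$ and all small $t>0$.}
\end{equation}
To see this, choose a coordinate ball $W'\subset\subset W\cap\Om$ about $p$, and set $3r=d_0(p,\pa W')>0$. If $q\in W'$, $d_0(p,q)<r$ and $t$ is small, then the connected set $B_t(q,r)$ misses $\pa W'$, by \eqref{conv}, and so lies in $W'$.

Fourth, if $F:\overline\B_r\to\R^n$ is continuous, then
\begin{equation}\label{brouwer}
|F-\mathrm{id}|\le\eta<r\quad\Longrightarrow\quad F(\overline\B_r)\supset\overline\B_{r-\eta}.
\end{equation}
This is Brouwer's fixed point theorem applied to $y\mapsto y-F(y)+z$, for $|z|\le r-\eta$.

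\begin{lem}\label{vol_lem}
If $q_i\to p\in\Om$, $s_i\downarrow0$ and $r_i\downarrow0$, then
$$\liminf_{i\to\infty}\frac{\Vol_{g(s_i)}B_{s_i}(q_i,r_i)}{\omega_nr_i^n}\ge1.$$
\end{lem}

\begin{proof}
Fix $\la>1$ and a $d_0$-chart with $x(p)=0$ and $h_{ab}(0)=\delta_{ab}$. By \eqref{chart}, for small $r>0$ the map $x$ is $\la$-bi-Lipschitz with respect to $d_0$ on the compact set $E=x^{-1}(\overline\B_r)$. Define $f_t=(f_t^1,\dots,f_t^n)$ by
$$f_t^a(q)=\min_{q'\in E}\big(x^a(q')+\la\,d_t(q',q)\big).$$
Each $f_t^a$ is $\la$-Lipschitz for $g(t)$, so the Jacobian of $f_t$ is at most $\la^n$ almost everywhere. On $E$ we have
$$x^a-\la\sup_{E\times E}|d_t-d_0|\le f_t^a\le x^a,$$
so $f_t\to x$ uniformly there. By \eqref{brouwer}, $f_t(E)\supset\B_{r/\la}$ for small $t$, and the area formula gives $\Vol_{g(t)}E\ge\la^{-2n}\omega_nr^n$.

For large $i$ we have $E\subset B_{s_i}(q_i,\la^2r)$, so this ball has at least $\la^{-4n}$ times the Euclidean volume. If $r$ was chosen small enough, then the ball is relatively compact by \eqref{balls}, and Bishop--Gromov shows that the lower limit in the lemma is at least $\la^{-4n-1}$. Now let $\la\downarrow1$.
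\end{proof}

We use Hamilton's compactness theorem \cite{Ha1} in the following standard local form, which incorporates the estimates of Shi and of Cheeger, Gromov and Taylor; see \cite[Chapter 5]{MT}. Let $(M_i,g_i(t),q_i)$, $t\in(a,b]$, be pointed Ricci flows of dimension $n$. Suppose that for some $R_i\to\infty$,
\begin{equation}\label{cpt}
\begin{gathered}
B_i:=B_{g_i(b)}(q_i,R_i)\subset\subset M_i,\quad\text{and}\\
\sup_i\ \sup_{B_i\times[a',b]}|\Rm|_{g_i}<\infty\quad\text{for each }a'\in(a,b),
\end{gathered}
\end{equation}
and that the $g_i(b)$-volume of $B_{g_i(b)}(q_i,1)$ has a positive lower bound. Then a subsequence converges smoothly, in the pointed sense, to a complete Ricci flow on $(a,b]$.

\begin{lem}\label{blowup_lem}
Let $q_i\to p\in\Om$, $s_i\downarrow0$ and $Q_i\to\infty$. Let $g_i(t)$, $t\in(a,b]$, be the parabolic rescalings of $g$ with $g_i(b)=Q_ig(s_i)$. If \eqref{cpt} holds, then a subsequence of $(M,g_i(t),q_i)$ converges smoothly to a flow whose time $b$ slice is Euclidean $\R^n$.
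\end{lem}

\begin{proof}
Lemma \ref{vol_lem} supplies the volume bound, so we can extract a limit. Its time $b$ slice is complete and has $\Ric\ge0$. By Lemma \ref{vol_lem} again, each ball about the base point has at least Euclidean volume. This is the equality case of Bishop--Gromov.
\end{proof}

\begin{lem}\label{decay_lem}
As $t\downarrow0$, we have $t|\Rm|_{g(t)}\to0$ locally uniformly on $\Om$.
\end{lem}

\begin{proof}
Otherwise there are $p_i\to p\in\Om$ and $t_i\downarrow0$ with $t_i|\Rm|(p_i,t_i)\ge\ep>0$. For $0<s\le t_i$ set
$$\sigma_i(q,s)=\frac{2s}{t_i}-1-\frac{d_{t_i}(p_i,q)}{t_i^{1/4}}\le1.$$
For large $i$ the set $\{\sigma_i\ge0\}$ is compact, by \eqref{balls}. Let $(q_i,s_i)$ maximise $\sigma_i^2|\Rm|$ over this set, and let $c_i$ and $Q_i$ be the values of $\sigma_i$ and $|\Rm|$ there. Then $q_i\to p$ by \eqref{balls}, and $c_i^2Q_i\ge\ep/t_i$ because $\sigma_i(p_i,t_i)=1$.

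By \eqref{mono}, $d_{t_i}\le2d_{s_i}$ for large $i$. Hence $\sigma_i\ge c_i/2$, and so $|\Rm|\le4Q_i$, throughout
$$B_{s_i}\big(q_i,\tfrac18c_it_i^{1/4}\big)\times\big[s_i-\tfrac18c_it_i,\ s_i\big].$$
After parabolic rescaling by $Q_i$, this region has duration at least $\ep/8$ and radius at least $\frac18\sqrt\ep\,t_i^{-1/4}\to\infty$. By Lemma \ref{blowup_lem}, a subsequence of $(M,Q_ig(s_i),q_i)$ converges smoothly to Euclidean space. This is impossible, since each of these metrics has $|\Rm|=1$ at $q_i$.
\end{proof}

\section{Coordinates that solve the heat equation}\label{coord_sect}

In this section we construct time-dependent coordinates, near an arbitrary point $p_0\in\Om$, in which the metric is continuous down to time zero. We may reduce $T$ at will, and in particular assume that the flow is smooth on $(0,T]$.

Fix a $d_0$-chart $x$ with $x(p_0)=0$, and a neighbourhood $W\subset\subset\Om$ of $p_0$. By \eqref{conv}, \eqref{chart} and \eqref{balls}, after reducing $T$ there are constants $r,L>0$ and a small smooth coordinate ball $D\subset M$ about $p_0$, with $\overline D$ in the domain of $x$, such that
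$$\overline D\subset B_t(p,r)\subset W\qquad\text{and}\qquad|x(p)-x(q)|\le L\,d_0(p,q)$$
for all $p,q\in\overline D$ and $t\in(0,T]$. In particular, any two points of $\overline D$ are joined by a minimising $g(t)$-geodesic within $W$. After multiplying $x$ and $L$ by a constant, we may also assume that $\overline\B_4\subset x(D)$.

We recall Hamilton's distance estimate \cite[\S17]{Ha2}. If $\Ric\le\kappa^2$ along a minimising unit speed geodesic $\gamma$ of length $\ell$, then the second variation inequality with the test function $\chi(s)=\min\{1,\kappa s,\kappa(\ell-s)\}$ gives
$$\int_\gamma\Ric(\dot\gamma,\dot\gamma)\le(n-1)\int_0^\ell(\chi')^2+\kappa^2\int_0^\ell(1-\chi^2)\le2n\kappa.$$
For $p,q\in\overline D$, the function $t\mapsto d_t(p,q)$ is locally Lipschitz on $(0,T]$. Where it is differentiable, its derivative is $-\int_\gamma\Ric(\dot\gamma,\dot\gamma)$ for a minimising geodesic $\gamma$ from $p$ to $q$. By Lemma \ref{decay_lem} we can take $\kappa=o(t^{-1/2})$, uniformly in $p$ and $q$. Integrating, using \eqref{mono} for the upper bound, and reducing $T$, we obtain
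\begin{equation}\label{dist}
|d_t-d_0|=o(\sqrt t)\qquad\text{and}\qquad\pa_td_t\ge-\frac1{2\sqrt t}\quad\text{for a.e. }t\in(0,T],
\end{equation}
uniformly on $\overline D\times\overline D$.

\begin{lem}\label{heat_lem}
There is a smooth map $u:D\times(0,T]\to\R^n$ with
$$\pa_tu=\Delta_{g(t)}u\qquad\text{and}\qquad|u(\cdot,t)-x|\le C\sqrt t.$$
\end{lem}

\begin{proof}
As in \cite[\S8]{Pe}, we build a barrier from the evolving distance. Fix $p\in D$, and on $\overline D\times(0,T]$ define
$$\Phi(q,t)=\sqrt{d_t(p,q)^2+t}+\sqrt t.$$
By \eqref{dist}, $\Phi$ is nondecreasing in $t$, and $d_0(p,\cdot)\le d_t(p,\cdot)+\sqrt t\le\Phi$. Laplacian comparison gives $\Delta d_t(p,\cdot)^2\le2C_1$ in the barrier sense, with $C_1$ depending only on $n$, $k$ and $r$. Hence $\Delta\Phi\le C_1/\sqrt t$ in the barrier sense at each time.

For $s\in(0,T)$, let $v_s$ solve the linear heat equation $\pa_tv_s=\Delta_{g(t)}v_s$ on $D\times(s,T]$, with the continuous data $x$ on the parabolic boundary. For any unit vector $e\in\R^n$, the function
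$$e\cdot\big(v_s-x(p)\big)-L\Phi-4LC_1\sqrt t$$
is nonpositive on the parabolic boundary. Suppose it has a positive maximum over $\overline D\times[s,T]$. Since $\Phi$ is nondecreasing in $t$, at the maximum point we have
$$\pa_t(e\cdot v_s)\ge\frac{2LC_1}{\sqrt t},\qquad\text{whereas}\qquad\Delta(e\cdot v_s)\le\frac{LC_1}{\sqrt t}.$$
This contradicts the heat equation, so the function is nonpositive everywhere. Evaluating it at $p$, where $\Phi=2\sqrt t$, gives $|v_s(p,t)-x(p)|\le C\sqrt t$, with $C$ independent of $p$ and $s$. By interior estimates, a subsequence of $v_s$ converges locally smoothly to the required $u$ as $s\downarrow0$.
\end{proof}

Let $E=x^{-1}(\overline\B_4)$, a compact subset of $D$. Below, $\pa^j$ stands for the spatial derivatives of order $j$ in $\R^n$.

\begin{lem}\label{coord_lem}
After reducing $T$, each $u(\cdot,t)$ restricts to a diffeomorphism from the interior of $E$ onto an open set containing $\overline\B_2$. Let $G=(G^{ab})$ be the inverse matrix of the metric $u(\cdot,t)_*g(t)$. Then setting $G(\cdot,0)=h^{-1}$ extends $G$ continuously to $\overline\B_2\times[0,T]$, and
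\begin{equation}\label{rough}
|\pa^jG|\le C_j\,t^{-j/2}\qquad\text{on }\overline\B_2\times(0,T],\text{ for each }j\ge0.
\end{equation}
\end{lem}

\begin{proof}
Take any sequences $p_i\to p$ in $E$ and $t_i\downarrow0$. We first identify the blow-up of $u$ at $(p_i,t_i)$, passing to subsequences without comment.

By \eqref{balls} and Lemma \ref{decay_lem}, the flows $g_i(t)=t_i^{-1}g(t_it)$, $t\in(0,1]$, based at $p_i$, satisfy \eqref{cpt} with $R_i=t_i^{-1/4}$. Any limit is flat, and hence static. By Lemma \ref{blowup_lem} there are embeddings $\psi_i$ into $D$, defined on an exhaustion of $\R^n$ and with $\psi_i(0)=p_i$, such that $\psi_i^*g_i(t)$ converges to the Euclidean metric locally smoothly on $\R^n\times(0,1]$. Define
$$x_i(y)=\frac{x(\psi_i(y))-x(p_i)}{\sqrt{t_i}},\qquad u_i(y,t)=\frac{u(\psi_i(y),t_it)-x(p_i)}{\sqrt{t_i}}.$$
We have $x_i(0)=0$. By \eqref{chart} and \eqref{dist}, locally uniformly in $y$ and $y'$,
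$$|x_i(y)-x_i(y')|_{h(x(p))}=d_{g_i(1)}\big(\psi_i(y),\psi_i(y')\big)+o(1)\to|y-y'|.$$
By polarisation, $x_i$ converges locally uniformly to a linear isometry $A$ from Euclidean space to $(\R^n,h(x(p)))$. Thus $AA^T=h^{-1}(x(p))$.

The maps $u_i$ solve the heat equation for $\psi_i^*g_i(t)$, and $|u_i-x_i|\le C\sqrt t$. By interior estimates, they converge locally smoothly to a solution $u_\infty$ of the Euclidean heat equation with $|u_\infty-A|\le C\sqrt t$. Then $u_\infty-A$ is a bounded solution with zero initial data, so it vanishes. We conclude that
\begin{equation}\label{linear}
u_i(\cdot,1)\to A\qquad\text{in }C^\infty_{\mathrm{loc}}(\R^n).
\end{equation}
All the assertions follow from this.

First, the differential of $u(\cdot,t_i)$ at $p_i$ is invertible for large $i$. Next, suppose that $q_i\in E$ and $u(q_i,t_i)=u(p_i,t_i)$. Then $|x(q_i)-x(p_i)|\le C\sqrt{t_i}$, so $d_{t_i}(p_i,q_i)\le C\sqrt{t_i}$ by \eqref{chart} and \eqref{dist}. Hence $q_i=\psi_i(y_i)$ for a bounded sequence $y_i$. By \eqref{linear}, $u_i(\cdot,1)$ is eventually injective on any fixed ball, so $q_i=p_i$ for large $i$. Since the sequences were arbitrary and $E$ is compact, $u(\cdot,t)$ is an injective immersion on $E$ for all small $t$. It maps $x^{-1}(\overline\B_3)$ onto a set containing $\overline\B_2$, by \eqref{brouwer} and Lemma \ref{heat_lem}.

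Finally, given $z_i\to z$ in $\overline\B_2$ and $t_i\downarrow0$, take $p_i=x^{-1}(z_i)$. The matrix function $y\mapsto G(z_i+\sqrt{t_i}\,y,t_i)$ is the inverse of the push-forward of $\psi_i^*g_i(1)$ under $u_i(\cdot,1)$. By \eqref{linear}, it converges locally smoothly to the constant $AA^T=h^{-1}(z)$. At $y=0$ this says that $G(z_i,t_i)\to h^{-1}(z)$, and that $t_i^{j/2}\pa^jG(z_i,t_i)\to0$ for $j\ge1$. As the sequences were arbitrary, this proves the continuity of $G$ and \eqref{rough}.
\end{proof}

\section{From continuity to smoothness at time zero}\label{reg_sect}

In this section we complete the proof of Theorem \ref{main}. We first derive the equation for $G$. We have $G^{ab}(u,t)=\langle\nabla u^a,\nabla u^b\rangle$, and Bochner's formula along Ricci flow reads
$$(\pa_t-\Delta)\langle\nabla u^a,\nabla u^b\rangle=-2\langle\nabla^2u^a,\nabla^2u^b\rangle.$$
Since $u$ solves the heat equation, the chain rule shows that $\pa_t-\Delta$ acts on functions of $(u,t)$ as
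$$\cL=\pa_t-G^{cd}\pa_c\pa_d.$$
Moreover, in the coordinates $u$ the Hessian of $u^a$ is $-\Gamma^a_{cd}$. Therefore
\begin{equation}\label{RDT}
\cL G^{ab}=-2G^{ce}G^{df}\Gamma^a_{cd}\Gamma^b_{ef}=:P^{ab}(G,\pa G),
\end{equation}
where $P$ is smooth in the positive definite matrix $G$ and quadratic in $\pa G$. This is the Ricci--DeTurck flow, written for the inverse metric.

\begin{lem}\label{reg_lem}
For every $j\ge1$, the derivatives $\pa^jG$ are bounded on $\B_1\times(0,T]$.
\end{lem}

\begin{proof}
Set $m=2j$. Constants in this proof may depend on $m$. There is a polynomial $H=\sum_{l=0}^mt^lH_l$, with smooth symmetric matrix coefficients and $H_0=h^{-1}$, such that
$$\pa_tH=H^{cd}\pa_c\pa_dH+P(H,\pa H)+O(t^m)\qquad\text{on }\overline\B_2.$$
Indeed, matching the coefficients of $t^l$ for $l=0,\dots,m-1$ determines $H_{l+1}$ from $H_0,\dots,H_l$. Work on $\overline\B_2\times[0,\tau]$, with $\tau$ small enough that $H$ is positive definite. By Lemma \ref{coord_lem}, $w=G-H$ is continuous there and vanishes at $t=0$. By \eqref{RDT},
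$$\cL w=w^{cd}\pa_c\pa_dH+P(G,\pa G)-P(H,\pa H)+O(t^m).$$
Since $G$ is uniformly positive definite, it follows that for some $c>0$,
$$\cL|w|^2\le-c|\pa w|^2+C|w|\big(|w|+|\pa w|+|\pa w|^2+t^m\big).$$
Reduce $\tau$ so that $|w|\le\min\{1,c/(2C)\}$. As is usual for Ricci--DeTurck flow (cf.\ \cite{Si}), the gradient terms can then be absorbed, leaving
\begin{equation}\label{sub}
\cL|w|^2\le C_0\big(|w|^2+t^{2m}\big).
\end{equation}

Fix $z\in\B_1$, and consider $\rho=|y-z|^2+\Lambda t$ on the cylinder $|y-z|\le1$, $0\le t\le\tau$. Here $\Lambda\ge1$ is to be chosen, and we reduce $\tau$ so that $\Lambda\tau\le1$. Then $t^2\le\rho\le2$, and
$$\cL\rho^m\ge m\rho^{m-1}(\Lambda-Cm)\ge2C_0\rho^m$$
if $\Lambda$ is large enough, independently of $z$. Together with \eqref{sub}, this gives
$$\cL\big(|w|^2-\rho^m\big)\le C_0\big(|w|^2-\rho^m\big).$$
On the parabolic boundary we have $|w|^2\le\rho^m$, because $w=0$ at $t=0$ and $\rho\ge1$ where $|y-z|=1$. By the maximum principle, the same inequality holds throughout the cylinder. At $y=z$ it reads $|w(z,t)|^2\le(\Lambda t)^{2j}$.

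Thus $\|w(\cdot,t)\|_{C^0(\B_1)}\le Ct^j$, while \eqref{rough} gives $\|w(\cdot,t)\|_{C^{2j}(\B_1)}\le Ct^{-j}$. The standard interpolation inequality
$$\|w\|_{C^j(\B_1)}\le C\,\|w\|_{C^0(\B_1)}^{1/2}\,\|w\|_{C^{2j}(\B_1)}^{1/2}$$
now bounds $\pa^jw$, and hence $\pa^jG$, for $t\le\tau$. For $t\ge\tau$ the bound is contained in \eqref{rough}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{coord_lem} and \ref{reg_lem}, the curvature of $u(\cdot,t)_*g(t)$ and each of its covariant derivatives are bounded on $\B_1\times(0,T]$. The set $V=x^{-1}(\B_{1/2})$ is a neighbourhood of $p_0$, and $u(V,t)\subset\B_1$ for small $t$, by Lemma \ref{heat_lem}. Since these bounds are invariant under diffeomorphisms, $|\nabla^j\Rm|_{g(t)}$ is bounded on $V\times(0,T]$ for every $j\ge0$.

The rest is Hamilton's usual extension argument, run backwards in time. Work in a fixed smooth coordinate ball of $M$ about $p_0$, compactly contained in $V$. The bound on $\Ric$ makes the metrics $g(t)$ uniformly equivalent to $g(T)$. The tensors $\pa_tg=-2\Ric$ and $\pa_t\Gamma=g^{-1}*\nabla\Ric$ have bounded covariant derivatives of all orders. Suppose that the coordinate derivatives of $\Gamma$ of order less than $j$ are bounded, which is vacuous for $j=0$. Then the coordinate derivatives of order $j$ of both tensors are bounded, and integrating from time $T$ bounds those of $\Gamma$. By induction, every spatial derivative of $\pa_tg$ is bounded.

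Hence $g(t)$ converges smoothly near $p_0$, as $t\downarrow0$, to a Riemannian metric $g(0)$. The Ricci flow equation then shows that all time derivatives also extend continuously to $t=0$. Since $p_0\in\Om$ was arbitrary, setting $g(0)=\lim_{t\downarrow0}g(t)$ on $\Om$ gives the required smooth extension.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{An} M. T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}. Invent. Math. 102 (1990), 429--445.

\bibitem{BCW} R. H. Bamler, E. Cabezas-Rivas and B. Wilking, \emph{The Ricci flow under almost non-negative curvature conditions}. Invent. Math. 217 (2019), 95--126.

\bibitem{Be} A. S. Besicovitch, \emph{On two problems of Loewner}. J. London Math. Soc. 27 (1952), 141--144.

\bibitem{CY} X. Chen and F. Yuan, \emph{A note on Ricci flow with Ricci curvature bounded below}. J. Reine Angew. Math. 726 (2017), 29--44.

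\bibitem{DSS} A. Deruelle, F. Schulze and M. Simon, \emph{On the regularity of Ricci flows coming out of metric spaces}. J. Eur. Math. Soc. 24 (2022), 2233--2277.

\bibitem{DSS2} A. Deruelle, F. Schulze and M. Simon, \emph{Initial stability estimates for Ricci flow and three dimensional Ricci-pinched manifolds}. arXiv:2203.15313.

\bibitem{FLS} L. Flower, M.-C. Lee and F. Schulze, \emph{Uniqueness of Ricci flows from singular initial data}. arXiv:2611.06814.

\bibitem{Hal} M. Hallgren, \emph{Ricci flow with Ricci curvature and volume bounded below}. arXiv:2104.03386.

\bibitem{Ha1} R. S. Hamilton, \emph{A compactness property for solutions of the Ricci flow}. Amer. J. Math. 117 (1995), 545--572.

\bibitem{Ha2} R. S. Hamilton, \emph{The formation of singularities in the Ricci flow}. Surveys in Differential Geometry II, International Press (1995), 7--136.

\bibitem{Ho} R. Hochard, PhD thesis, Universit\'e de Bordeaux (2019).

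\bibitem{Iv} S. Ivanov, \emph{On Gromov--Hausdorff stability in a boundary rigidity problem}. arXiv:1005.1052.

\bibitem{Lai} Y. Lai, \emph{Ricci flow under local almost non-negative curvature conditions}. Adv. Math. 343 (2019), 353--392.

\bibitem{LT} M.-C. Lee and P. M. Topping, \emph{Time zero regularity of Ricci flow}. arXiv:2202.12564.

\bibitem{MT} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}. Clay Mathematics Monographs 3, AMS (2007).

\bibitem{Pe} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}. arXiv:math/0211159.

\bibitem{Ri} T. Richard, \emph{Canonical smoothing of compact Aleksandrov surfaces}. Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), 263--279.

\bibitem{Si} M. Simon, \emph{Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature}. Comm. Anal. Geom. 10 (2002), 1033--1074.

\bibitem{ST} M. Simon and P. M. Topping, \emph{Local control on the geometry in 3D Ricci flow}. arXiv:1611.06137.

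\bibitem{TY} P. M. Topping and H. Yin, \emph{Smoothing a measure on a Riemann surface using Ricci flow}. arXiv:2107.14686.

\end{thebibliography}

\end{document}
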